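\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{kor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{bem}[Thm]{Remark}
\newtheorem*{term}{Terminology}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\XS}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\red}{red}

\title[A short proof of the comparison theorem for subharmonicity]{A short proof of the comparison theorem for subharmonicity on non-archimedean curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

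\begin{document}

\begin{abstract}
By a theorem of Wanner, Thuillier's subharmonic functions on a smooth proper non-archimedean curve are psh in the sense of Chambert-Loir and Ducros, and the converse holds for continuous functions. We derive both implications from one computation on an annulus. The proof needs no model functions, Monge--Amp\`ere measures or regularization theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical potential theory, subharmonicity can be expressed by comparison with harmonic functions or by positivity of the distributional Laplacian. Both descriptions have non-archimedean counterparts. The first underlies the work of Baker and Rumely \cite{BR} on the projective line and of Thuillier \cite{Th} on curves. The second became available in all dimensions through the real-valued forms and currents of Chambert-Loir and Ducros \cite{CLD}. Wanner \cite{Wa} proved that the two agree for continuous functions on curves. Her result is also used in higher dimensions, for instance by Gubler and Rabinoff \cite{GR}. The purpose of this paper is to give a short proof of it.

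Let $X$ be a smooth proper curve over an algebraically closed field $K$ which is complete for a non-trivial non-archimedean absolute value, and let $W\subset\Xan$ be open. In Section~\ref{Sec2}, we recall skeletons and Thuillier's definition. To a vertex $x$ of a skeleton we attach the hat function $\lambda_x$ and the discrete Laplacian
\[
\Delta u(x)=\sum_{e=[x,y]}\frac{u(y)-u(x)}{\ell_e},
\]
where $\ell_e$ is the length of the edge $e$. In Section~\ref{Sec3}, we recall the definition of psh functions and the basic properties of integration of forms.

Section~\ref{Sec4} contains the proof. Smooth functions are hard to describe near a vertex, and even a harmonic function need not be smooth there. We avoid the issue by making our test functions \emph{constant} near all vertices. They are $g_k=\sigma_k\circ\lambda_x$, where $\sigma_k$ approximates the identity of $[0,1]$ and is constant near $0$ and $1$. The form $d'd''g_k$ is then supported on annuli, and calculus in one variable gives
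\[
\int u\,d'd''g_k\longrightarrow\Delta u(x)
\]
for every continuous $u$ (Proposition~\ref{key}). Taking $u$ smooth, and interpolating a subharmonic function by hat functions, we obtain the first half of Wanner's result \cite[Theorem 4.5]{Wa}.

\begin{thm}\label{T1}
Every subharmonic function $f\colon W\to[-\infty,\infty)$ is psh.
\end{thm}

Taking $u$ psh, and applying the maximum principle on a finite graph, we obtain the second half \cite[Theorem 4.7]{Wa}.

\begin{thm}\label{T2}
Every continuous psh function $f\colon W\to\R$ is subharmonic.
\end{thm}

In Section~\ref{Sec5}, we recall how stability under pullback follows, and we note that Theorem~\ref{T2} fails without continuity.

The only earlier proof known to us is Wanner's. For Theorem~\ref{T1}, it uses Monge--Amp\`ere measures of model functions, the slope formula for line bundles and Thuillier's regularization theorem. For Theorem~\ref{T2}, it perturbs a Green function to a model function and approximates the latter by differences of smooth psh functions. These are built from projective embeddings and then modified to have the right sign and support. We keep her idea of testing against non-negative smoothings of a Green function, since $\lambda_x$ is a multiple of one. We also keep her observation that $(1,1)$-forms are supported on skeletons. The constructions just listed are all replaced by Proposition~\ref{key}.

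Closely related is the description of weakly smooth forms on curves by forms on graphs, due to Gubler, Jell and Rabinoff \cite{GJR}. Lemmas~\ref{support} and~\ref{annulus} are elementary instances of that picture. Hat functions and discrete maximum principles are classical, and approximating a subharmonic function through finite graphs goes back to \cite{Th,BR}. We use no result of \cite{Wa} or \cite{GJR}. From Thuillier's potential theory, the proofs of Theorems~\ref{T1} and~\ref{T2} need only the definitions.

\begin{term}
The notation $K$, $X$, $W$ is fixed throughout, and curves are connected. The space $\Xan$ is compact and Hausdorff, its connected open subsets are path-connected, and each point has a basis of strictly affinoid neighborhoods \cite{Be}. Functions and forms with compact support in an open subset are extended by zero to $\Xan$.
\end{term}

\section{Preliminaries on skeletons and subharmonic functions}\label{Sec2}

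This section collects standard consequences of semistable reduction, following \cite{BPR}, and states Thuillier's definition in these terms.

A \emph{vertex set} is a finite set $S$ of type II points such that $\Xan\setminus S$ is a disjoint union of open discs and finitely many open annuli. Its \emph{skeleton} $\Gamma\subset\Xan$ is a connected finite metric graph with vertices $S$ and one edge for each annulus. We always require that $\Gamma$ has at least one edge and no loop edges, which can be achieved by enlarging $S$. The components of $\Xan\setminus\Gamma$ are open discs. Collapsing each of them to its boundary point gives a continuous retraction $\tau\colon\Xan\to\Gamma$.

Let $e=[x,y]$ be an edge with length $\ell_e$ and interior $e^\circ$. The annulus $A_e=\tau^{-1}(e^\circ)$ can be identified with $\{0<-\log|T|<\ell_e\}\subset\Gm^{\an}$ in such a way that $t:=-\log|T|$ is the distance from $y$ to $\tau(\cdot)$ along $e$. We use the following facts \cite[\S3 and Theorem 5.2]{BPR}.

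\begin{itemize}
\item[(S1)] Every finite set of type II points lies in a vertex set. The type II points are dense in $\Xan$ and in every edge. Adding finitely many type II points of $\Gamma$ to $S$ gives a vertex set with the same $\Gamma$ and $\tau$, called a \emph{subdivision}.
\item[(S2)] The retractions induce a homeomorphism from $\Xan$ to the inverse limit of all skeletons.
\end{itemize}

\begin{defn}
Let $x\in S$. The \emph{star} $\St(x)$ is the preimage under $\tau$ of the union of the closed edges at $x$. The \emph{hat function} $\lambda_x\colon\Xan\to[0,1]$ factors through $\tau$, is affine on each edge, equals $1$ at $x$ and vanishes at the other vertices. If $u$ is real-valued at $x$ and its neighbors, we put
\[
\Delta u(x):=\sum_{e=[x,y]}\frac{u(y)-u(x)}{\ell_e},
\]
where the sum runs over the edges at $x$.
\end{defn}

For $u,v\colon S\to\R$ we have
\begin{equation}\label{sym}
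\sum_{x\in S}u(x)\Delta v(x)=\sum_{x\in S}v(x)\Delta u(x),
\end{equation}
since an edge $e=[x,y]$ contributes $-(u(y)-u(x))(v(y)-v(x))/\ell_e$ to either side.

\begin{lem}\label{small}
Given an open cover of $\Xan$ and finitely many type II points, there is a vertex set containing these points such that each star lies in a member of the cover.
\end{lem}

\begin{proof}
By (S1), (S2) and compactness, there are a vertex set containing the given points and a finite open cover $(\Omega_i)$ of its skeleton such that each $\tau^{-1}(\Omega_i)$ lies in a member of the given cover. Subdivide until all edges are shorter than half a Lebesgue number of $(\Omega_i)$.
\end{proof}

Vertex sets correspond to strictly semistable formal models $\XS$ of $X$, and larger vertex sets correspond to dominating models \cite[Theorem 4.11]{BPR}. A vertex $x$ corresponds to a component $C_x$ of the special fiber $\XS_s$, and an edge corresponds to a node. The reduction map $\red\colon\Xan\to\XS_s$ satisfies $\red^{-1}(C_x)=\{\lambda_x>0\}$.

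\begin{itemize}
\item[(S3)] If $\emptyset\neq Z\subsetneq\XS_s$ is open, then $Y=\red^{-1}(Z)$ is a strictly affinoid domain. Its boundary is the non-empty set $\partial Y=\{x\in S\cap Y\mid C_x\not\subset Z\}$. Conversely, every non-empty strictly affinoid domain has this form for all sufficiently large $S$.
\end{itemize}

Here $Y$ is affinoid because it is a compact strictly analytic domain different from $\Xan$ \cite{FM}. For the boundary see \cite[\S2.1]{Th}. The converse is \cite[Lemma 4.4]{BL93} together with semistable reduction \cite[\S7]{BL85}. Since $Y$ is closed, (S3) gives
\begin{equation}\label{inner}
\supp(\lambda_x)\subset Y\quad\text{for every vertex }x\in Y\setminus\partial Y.
\end{equation}
In particular, all edges at such a vertex lie in $Y$.

The open formal subscheme of $\XS$ given by $Z$ is a strictly semistable model of $Y$ with skeleton $\Gamma\cap Y$. Thuillier's harmonic functions do not depend on the model \cite[Proposition 2.3.3]{Th}, so his definitions \cite[\S2.3 and D\'efinition 3.1.5]{Th} read as follows.

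\begin{defn}
For $Y$ as in (S3), a function $h\colon Y\to\R$ is \emph{harmonic} if it factors through $\tau$, is affine on each edge contained in $Y$, and satisfies $\Delta h(x)=0$ at each vertex $x\in Y\setminus\partial Y$.

Let $f\colon W\to[-\infty,\infty)$ be upper semi-continuous and not identically $-\infty$ on any component of $W$. Then $f$ is \emph{subharmonic} if, whenever $h$ is harmonic on a strictly affinoid domain $Y\subset W$ and $f\le h$ on $\partial Y$, we have $f\le h$ on $Y$.
\end{defn}

\begin{bem}\label{domains}
We will test subharmonicity on two kinds of domains. Let $\Sigma$ be a closed edge and $B$ its two endpoints, or let $\Sigma$ be the union of the closed edges at a vertex and $B$ the set of neighbors of that vertex. Remove from $\XS_s$ the components and nodes which do not belong to $\Sigma$. For each $y\in B$, also remove one closed point of $C_y$ which is not a node. By (S3), this gives a strictly affinoid domain $Y_\Sigma\subset\tau^{-1}(\Sigma)$ with $\Gamma\cap Y_\Sigma=\Sigma$ and $\partial Y_\Sigma=B$.
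\end{bem}

\section{Preliminaries on smooth forms and psh functions}\label{Sec3}

We write $\AS^{p,q}$ for the sheaf of smooth forms of \cite{CLD} (see also \cite{Gu}), and $C^\infty=\AS^{0,0}$. A subscript $c$ indicates compact support. Locally, a form is the pullback of a superform on $\R^r$ by a tropicalization map $(-\log|u_1|,\dots,-\log|u_r|)$, where the $u_i$ are invertible functions. A pullback of positive degree vanishes on every open set on which this map is constant. We need three basic properties of integration.

\begin{itemize}
\item[(F1)] For $\alpha\in\AS^{1,1}(\Xan)$, there is a unique finite signed Radon measure $\mu_\alpha$ with $\int g\,d\mu_\alpha=\int g\alpha$ for all smooth $g$, and it is supported in $\supp(\alpha)$ \cite[Proposition 6.8]{Gu}. We write $\int u\,\alpha:=\int u\,d\mu_\alpha$ for any $\mu_\alpha$-integrable $u$.
\item[(F2)] By Stokes' theorem \cite[Theorem 5.17]{Gu}, we have $\int u\,d'd''v=\int v\,d'd''u$ for $u,v\in C^\infty(\Xan)$.
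\item[(F3)] The forms on an open set, the operators $d',d''$ and the integral depend only on that set as an analytic space. This is built into \cite{CLD}, and the algebraic definitions of \cite{Gu} give the same objects \cite[Propositions 7.2 and 7.11, Remark 7.6]{Gu}. On $\Gm^{\an}$ with $t=-\log|T|$, the definitions say that $d'd''\phi(t)=\phi''(t)\,d't\wedge d''t$ for $\phi\in C^\infty(\R)$, and that $\int\phi(t)\,d't\wedge d''t=\int_\R\phi\,dt$ for $\phi\in C_c^\infty(\R)$.
\end{itemize}

\begin{defn}
An upper semi-continuous function $f\colon W\to[-\infty,\infty)$ is \emph{psh} if it is $\mu_\alpha$-integrable for all $\alpha\in\AS_c^{1,1}(W)$ and
\[
\int f\,d'd''g\ge0\quad\text{for all }0\le g\in C_c^\infty(W).
\]
\end{defn}

This is the definition in \cite{Wa}, which extends \cite[D\'efinition 5.5.1]{CLD} to discontinuous functions. (The second version of \cite{CLD} defines psh functions differently, by regularization.)

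\begin{lem}\label{support}
Let $\alpha\in\AS^{1,1}(\Xan)$ and let $C\subset W$ be compact. There is a vertex set such that $\supp(\alpha)\subset\Gamma$ and every star meeting $C$ lies in $W$. Both properties persist under subdivision.
\end{lem}

\begin{proof}
Cover $\Xan$ by open sets on which $\alpha$ is a pullback by a single tropicalization map, each of them contained in $W$ or disjoint from $C$. Apply Lemma~\ref{small}. A component of $\Xan\setminus\Gamma$ is an open disc lying in a star, and hence in one of these open sets. Invertible functions on an open disc have constant absolute value, so $\alpha$ vanishes there. Finally, each star of a subdivision lies in one of the original stars.
\end{proof}

\begin{lem}\label{annulus}
Let $e$ be an edge, $\phi\in C_c^\infty((0,\ell_e))$ and $\alpha=\phi(t)\,d't\wedge d''t\in\AS_c^{1,1}(A_e)$. Then $\mu_\alpha$ is the measure $\phi\,dt$ on $e^\circ\cong(0,\ell_e)$.
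\end{lem}

\begin{proof}
As $t$ is locally constant on $A_e\setminus e^\circ$, the measure $\mu_\alpha$ is supported in $e^\circ$. By (F3), we have $\int\psi(t)\,d\mu_\alpha=\int\psi\phi\,dt$ for all $\psi\in C_c^\infty((0,\ell_e))$, and this determines $\mu_\alpha$.
\end{proof}

\section{Proof of the comparison theorem}\label{Sec4}

Both implications rest on the following computation.

\begin{prop}\label{key}
Let $S$ be a vertex set and $x\in S$. There are smooth functions $0\le g_k\le\lambda_x$ on $\Xan$, converging uniformly to $\lambda_x$, such that
\begin{equation}\label{limit}
\lim_{k\to\infty}\int u\,d'd''g_k=\Delta u(x)
\end{equation}
for every continuous $u\colon\supp(\lambda_x)\to\R$. Moreover,
\begin{equation}\label{hat}
\int\lambda_x\,d'd''g=\Delta g(x)\quad\text{for every }g\in C^\infty(\Xan).
\end{equation}
\end{prop}

\begin{proof}
For $k\ge2$, choose a smooth function $\theta_k\ge0$ on $\R$ with support in $(0,1/k)$ and integral $1$. Define $\sigma_k$ on $[0,1]$ by
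\[
\sigma_k''(s)=\theta_k(s)-\theta_k(1-s),\qquad\sigma_k(0)=\sigma_k'(0)=0.
\]
Then $\sigma_k'$ takes values in $[0,1]$, vanishes near $0$ and $1$, and equals $1$ on $[1/k,1-1/k]$. Hence $g_k:=\sigma_k\circ\lambda_x$ satisfies $0\le g_k\le\lambda_x\le g_k+2/k$.

The function $g_k$ is constant near every point where $\lambda_x$ is $0$ or $1$. The remaining points form the annuli $A_e$ of the edges $e=[x,y]$ at $x$, and $g_k=\sigma_k(t/\ell_e)$ on $A_e$. By (F3), $g_k$ is smooth, and $d'd''g_k$ is the sum of the forms
\[
\ell_e^{-2}\,\sigma_k''(t/\ell_e)\,d't\wedge d''t\in\AS^{1,1}_c(A_e).
\]
Let $u_e(s)$ be the value of $u$ at the point of $e$ where $\lambda_x=s$. By Lemma~\ref{annulus},
\[
\int u\,d'd''g_k=\sum_{e=[x,y]}\frac1{\ell_e}\int_0^1u_e(s)\bigl(\theta_k(s)-\theta_k(1-s)\bigr)\,ds.
\]
The last integral tends to $u_e(0)-u_e(1)=u(y)-u(x)$, which proves \eqref{limit}. To get \eqref{hat}, let $k\to\infty$ in the identity $\int g_k\,d'd''g=\int g\,d'd''g_k$ from (F2).
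\end{proof}

\subsection{Subharmonic functions are psh}

We need a mean value inequality and a bound along edges. Both are known (cf.\ \cite[\S3.4]{Th}), and we derive them from the definition.

\begin{lem}\label{mean}
Let $f$ be subharmonic on $W$, let $S$ be a vertex set, and let $x\in S$ with $\St(x)\subset W$. Then $f$ is bounded on the closed edges at $x$, and $\Delta f(x)\ge0$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the union of the edges $e=[x,y]$ at $x$. Give them weights $p_e$ which are proportional to $1/\ell_e$ and have sum $1$. For real numbers $c_y\ge f(y)$, the domain $Y_\Sigma\subset W$ of Remark~\ref{domains} carries a harmonic function with value $c_y$ at each neighbor $y$ and value $\sum p_ec_y$ at $x$. Letting $c_y$ decrease to $f(y)$, we get
\begin{equation}\label{mv}
f(x)\le\sum_{e=[x,y]}p_ef(y).
\end{equation}
So the second claim follows from the first.

Suppose that $f(x)>-\infty$. After subtracting a constant, we may assume $f\le0$ on the compact set $\Sigma$. Let $z\ne x$ be a type II point of an edge $e$ at $x$. In the subdivision $S\cup\{z\}$, the edge $[x,z]\subset e$ has weight at least $p_e$, so \eqref{mv} gives $f(x)\le p_ef(z)$. Such points $z$ are dense in $e$ and $f$ is upper semi-continuous. Hence $f(x)/p_e\le f\le0$ on all of $e$.

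It remains to show that $f(x)>-\infty$. The component of $W$ containing $x$ contains a strictly affinoid domain on which $f\not\equiv-\infty$. As constants are harmonic, $f$ is finite at some boundary point $x'$ of this domain, and $x'$ is of type II. Join $x'$ to $x$ by a path $P\subset W$. Lemma~\ref{small}, applied to the cover $\{W,\Xan\setminus P\}$, gives a vertex set containing $x$ and $x'$ for which all stars meeting $P$ lie in $W$. The retraction of $P$ to its skeleton contains an edge path from $x'$ to $x$, and the star of each vertex on this edge path meets $P$. By the previous paragraph, finiteness of $f$ passes from each of these vertices to the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\alpha\in\AS^{1,1}_c(W)$. By Lemma~\ref{support} with $C=\supp(\alpha)$ and Lemma~\ref{mean}, the Borel function $f$ is bounded on $\supp(\alpha)$. So it is $\mu_\alpha$-integrable.

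Now let $0\le g\in C_c^\infty(W)$, and choose $S$ as in Lemma~\ref{support} for $\alpha=d'd''g$ and $C=\supp(g)$. Put
\[
f_S:=\sum_{x\in S,\ \St(x)\cap C\ne\emptyset}f(x)\,\lambda_x.
\]
The coefficients are finite by Lemma~\ref{mean}. If $x\in S$ and $g(x)\ne0$, then $f_S$ agrees with $f$ at $x$ and its neighbors, so $\Delta f_S(x)\ge0$ by the same lemma. Therefore \eqref{hat} and \eqref{sym} give
\begin{equation}\label{pos}
\int f_S\,d'd''g=\sum_{x\in S}f_S(x)\Delta g(x)=\sum_{x\in S}g(x)\Delta f_S(x)\ge0.
\end{equation}

The same holds for every subdivision of $S$. Choose subdivisions $S_n$ whose maximal edge length tends to $0$. Let $z\in\Gamma\cap C$, and let $[a_n,b_n]$ be an edge of $S_n$ containing $z$. The function $f_{S_n}$ is harmonic on $Y_{[a_n,b_n]}\subset W$ and agrees with $f$ at the boundary points $a_n$ and $b_n$. Thus
\[
f(z)\le f_{S_n}(z)\le\max\{f(a_n),f(b_n)\},
\]
and upper semi-continuity gives $f_{S_n}(z)\to f(z)$. By Lemma~\ref{mean}, $f$ is bounded on the edges of $S$ which meet $C$, so the $f_{S_n}$ are uniformly bounded on $\Gamma\cap C$. This set contains the support of $d'd''g$. Dominated convergence in \eqref{pos} now yields $\int f\,d'd''g\ge0$.
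\end{proof}

\subsection{Continuous psh functions are subharmonic}

Here we use the $g_k$ themselves as test functions.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $h$ be harmonic on a strictly affinoid domain $Y\subset W$, and suppose that $u:=f-h\le0$ on $\partial Y$. By continuity, it is enough to prove $u(z)\le0$ for each type II point $z\in Y$. Choose a vertex set $S$ containing $z$ for which $Y$ is as in (S3).

Let $x\in Y\setminus\partial Y$ be a vertex. By \eqref{inner}, the functions $g_k\ge0$ of Proposition~\ref{key} lie in $C_c^\infty(W)$. Since $f$ is psh,
\[
\Delta u(x)=\Delta f(x)=\lim_{k\to\infty}\int f\,d'd''g_k\ge0.
\]
So if the maximum of $u$ on the finite set $S\cap Y$ is attained at $x$, it is also attained at every neighbor of $x$. As $\Gamma$ is connected and $\partial Y\neq\emptyset$, this maximum is attained on $\partial Y$. Hence $u(z)\le0$.
\end{proof}

\section{Pullbacks and the continuity hypothesis}\label{Sec5}

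The applications in \cite[\S5]{Wa} follow from the two theorems as explained there. We recall the first one.

\begin{kor}[Wanner]
Let $W'$ be an open subset of the analytification of a smooth proper curve over $K$, and let $\varphi\colon W'\to W$ be an analytic morphism. Then $f\circ\varphi$ is psh for every continuous psh function $f\colon W\to\R$.
\end{kor}

\begin{proof}
By Theorem~\ref{T2}, $f$ is subharmonic. Pullbacks of real-valued subharmonic functions are subharmonic \cite[Proposition 3.1.14]{Th}, so Theorem~\ref{T1} applies to $f\circ\varphi$.
\end{proof}

\begin{bem}
Continuity cannot be dropped from Theorem~\ref{T2}. The characteristic function of a point $p\in X(K)$ is upper semi-continuous and vanishes on every skeleton, so it is psh by Lemma~\ref{support}. It is not subharmonic, as comparison with $h=0$ on a closed disc around $p$ shows.
\end{bem}

\end{document}
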